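\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problems}{Problems}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Fixed points of left reversible semigroups]{Fixed points of left reversible semigroups of relational homomorphisms. Applications to metric spaces, ordered sets and graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
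Khamsi and Pouzet proved that commuting endomorphisms of a reflexive involutive binary relational system with a compact and normal structure have a common fixed point. We remove reflexivity, and we replace commutativity by left reversibility whenever the relations form countably many nested families or the system is a bounded hyperconvex generalized metric space. In particular, a semigroup has a fixed point in each of its nonexpansive actions on metric spaces with a compact and normal structure if and only if it is left reversible. This extends Lim's theorem, for discrete semigroups, to such metric spaces and to weak$^*$ compact convex sets with weak$^*$ normal structure. Some restriction on the relations is needed: a countable left reversible semigroup can act without a fixed point on a compact and normal system with continuum many relations.
\end{abstract}

\maketitle

\noindent AMS subject classification (2020): 47H10, 47H20, 54H25, 08A02, 06A06.

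\noindent Key words: common fixed point, left reversible semigroup, normal structure, relational system, one-local retract, hyperconvex space.

\section{Introduction}

Kirk's theorem (\cite{kirk}, 1965) has two classical extensions. The first enlarges the family of maps. Call a semigroup $S$ \emph{left reversible} if $sS\cap tS\neq\emptyset$ for all $s,t\in S$; commutative semigroups, groups and left amenable semigroups are examples. T.~C.~Lim (\cite{lim}, 1974) proved that \emph{a left reversible semigroup of nonexpansive self-maps of a nonempty weakly compact convex set with normal structure has a common fixed point}. The second extension, due to J.-P.~Penot (\cite{penot}, 1979), discards the linear structure: \emph{a nonexpansive self-map of a metric space with a compact and normal structure has a fixed point}.

J.~B.~Baillon \cite{baillon} obtained common fixed points for commuting families on bounded hyperconvex spaces, and M.~A.~Khamsi \cite{khamsi} did so on all of Penot's spaces. Khamsi and M.~Pouzet \cite[Theorem 3.6]{KP} then proved the same for reflexive involutive binary relational systems with a compact and normal structure; see also the survey \cite{kabil}.

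It is natural to ask whether the two extensions can be combined. Lim's proof uses convex combinations and the weak compactness of asymptotic centers, and neither is available here. The results known to us beyond the commutative case require more of the space or of the maps. Huang and Hong \cite{HH} treat left reversible semigroups on ordinary bounded hyperconvex spaces, and Lahrech, Mbarki and Ouahab \cite{LMO} continue this under uniform normal structure. Esp\'{\i}nola, Jap\'on and Souza \cite{EJS} treat groups and commuting families of orbit-nonexpansive maps in Penot's setting. For weak$^*$ compact convex sets there are theorems in particular spaces, such as $\ell^1$ \cite{lim80}; see Lau's survey \cite{lau}. Wi\'snicki's recent theorems for amenable and left reversible semigroups \cite{wisnicki} need no normal structure, but assume weak$^*$ or weak continuity of the maps.

We prove that \emph{a left reversible semigroup of endomorphisms of an involutive system with a compact and normal structure has a common fixed point, provided that the relations form countably many nested families} (Theorem \ref{thm:main}). An ordinary metric space has one nested family of relations, so the proviso is automatic there. It can also be omitted for bounded hyperconvex generalized metric spaces, and for a class of semigroups that includes all commutative semigroups and all groups. Thus Theorem \ref{thm:main} contains the theorem of Khamsi and Pouzet.

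Two further results show that the hypotheses are needed. First, \emph{left reversibility is necessary}, already for metric spaces (Theorem \ref{thm:char}). Second, \emph{the statement without the proviso is false}, for a system with $2^{\aleph_0}$ relations (Theorem \ref{thm:example}). Under Martin's axiom no smaller number of relations gives a counterexample (Remark \ref{rem:baire}).

Section 2 fixes the terminology. In Section 3 we state the result for countable semigroups, Theorem \ref{thm:key}, and deduce the main theorem from it. Theorem \ref{thm:key} is proved in Section 4. The central step, Lemma \ref{lem:minimax}, produces a center for the whole semigroup out of centers for chains of its divisibility order. Section 5 contains the applications, the converse and the counterexample.

\section{Basic definitions and elementary properties}

\subsection{Binary relations and balls}
A \emph{binary relational system} is a pair $\E=(E,\cE)$, where $E$ is a nonempty set and $\cE$ is a set of subsets of $E\times E$. It is \emph{reflexive} if every $r\in\cE$ contains the diagonal, and \emph{involutive} if $r\in\cE$ implies $r^{-1}\in\cE$. \emph{All systems in this paper are involutive.} An \emph{endomorphism} is a map $f:E\to E$ such that $(x,y)\in r$ implies $(fx,fy)\in r$ for each $r\in\cE$. Semigroups carry no topology and act on the left by endomorphisms. We write $FX=\{sx:s\in F,\ x\in X\}$, and $\Fix(S)$ for the set of common fixed points of $S$.

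The \emph{balls} are the sets $B(x,r)=\{y:(x,y)\in r\}$ with $x\in E$ and $r\in\cE$. An intersection of balls is called \emph{admissible}; this includes $E$. For $X\subseteq E$, let $\Cov(X)$ be the least admissible set containing $X$. For $r\in\cE$, the set
\[
C(X,r)=\{c\in E:X\subseteq B(c,r)\}=\bigcap_{x\in X}B(x,r^{-1})
\]
is admissible. Since $B(x,r)$ and $C(X,r)$ are admissible, we have
\begin{equation}\label{eq:cov}
X\times Y\subseteq r\quad\Longrightarrow\quad \Cov(X)\times\Cov(Y)\subseteq r.
\end{equation}
The \emph{radius} and \emph{diameter} of a nonempty set $A$ are
\[
\rad(A)=\{r\in\cE:A\cap C(A,r)\neq\emptyset\},\qquad
\diam(A)=\{r\in\cE:A\times A\subseteq r\}.
\]

\subsection{Compact and normal structure}
As in \cite{KP}, the system has a \emph{compact structure} if every family of balls whose finite intersections are nonempty has a nonempty intersection. The same then holds for families of admissible sets. It has a \emph{normal structure} if every nonempty admissible set $A$ with $\rad(A)\subseteq\diam(A)$ is a singleton. We need two more notions.

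\begin{definition}
The system $\E$ is \emph{countably nested} if $\cE$ is a union of countably many families, each totally ordered by inclusion. It is \emph{jointly normal} if, whenever $A_0,A_1,\dots$ are nonempty admissible sets with $\bigcap_n\rad(A_n)\subseteq\bigcap_n\diam(A_n)$, every $A_n$ is a singleton.
\end{definition}

For $A\subseteq E$, let $\E_{\restriction A}$ be the set $A$ with the relations $r\cap(A\times A)$, $r\in\cE$.

\begin{lemma}\label{lem:restrict}
Each of the four properties above passes from $\E$ to $\E_{\restriction A}$ when $A$ is nonempty and admissible.
\end{lemma}

\begin{proof}
A set $X$ that is admissible in $\E_{\restriction A}$ is admissible in $\E$. A relation belongs to the radius, or diameter, of $X$ exactly when its restriction does. Finally, restriction preserves inclusions between relations.
\end{proof}

\section{One-local retracts and common fixed points}

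Say that $X\subseteq E$ has the \emph{ball property} if it meets every nonempty intersection of balls centered in $X$. Such a set is nonempty. If $\E$ is reflexive, the ball property holds exactly when $X$ is a \emph{one-local retract}, that is, when $\E_{\restriction X}$ is a retract of $\E_{\restriction X\cup\{x\}}$ for each $x\in E$ \cite[Lemma 3.1]{KP}.

For reflexive systems the next proposition is \cite[Theorem 3.5]{KP}. We include the argument, which goes back to \cite{baillon,khamsi}, to show that reflexivity plays no role.

\begin{proposition}\label{prop:directed}
If $\E$ has a compact and normal structure, the intersection of a down-directed family of sets with the ball property has the ball property.
\end{proposition}

\begin{proof}
Every infinite directed set is the union of a nested family of directed subsets of smaller cardinality (Iwamura's lemma, see \cite{markowsky}). By induction on the size of the family, it therefore suffices to treat a decreasing family $(X_i)$ indexed by a totally ordered set.

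Let $B$ be a nonempty intersection of balls centered in $\bigcap_iX_i$. Consider the decreasing families $(A_i)$ of nonempty subsets of $B$ such that each $A_i$ is the trace on $X_i$ of an intersection of balls centered in $X_i$. One such family is $(B\cap X_i)$. Compactness and the ball property allow us to apply Zorn's lemma, so we may take $(A_i)$ minimal. Put $A=\bigcup_iA_i$. Then
\begin{equation}\label{eq:baillon}
\text{a ball centered in $X_j$ that contains $A_j$ contains $A$,}
\end{equation}
because intersecting every $A_i$ with this ball gives another family of the same kind.

Let $r\in\rad(\Cov(A))$, and choose $c\in\Cov(A)\cap C(A,r)$. By \eqref{eq:baillon}, $c$ lies in the balls defining $A_j$. It also lies in $B(a,r^{-1})$ for $a\in A_j$. By the ball property of $X_j$, the set $A'_j=A_j\cap C(A_j,r)$ is nonempty. By \eqref{eq:baillon} again, $A'_j=A_j\cap C(A,r)$, so $(A'_j)$ is decreasing. Minimality gives $A'_j=A_j$ for all $j$. Hence $A\times A\subseteq r$, and $r\in\diam(\Cov(A))$ by \eqref{eq:cov}. By normality $A$ is a singleton, and its point lies in $B\cap\bigcap_iX_i$.
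\end{proof}

\begin{definition}
An element $w$ of a semigroup $T$ is \emph{dominating} if, for each $t\in T$, some power of $w$ belongs to $tT$. A semigroup is \emph{locally dominated} if it is the union of an up-directed family of subsemigroups, each having a dominating element.
\end{definition}

Locally dominated semigroups are left reversible. Groups are locally dominated. So are commutative semigroups, since the product of the generators of a finitely generated commutative semigroup is dominating.

\begin{theorem}\label{thm:key}
Let a countable left reversible semigroup $S$ act on a system $\E$ with a compact and normal structure. If $\E$ is countably nested, or $\E$ is jointly normal, or $S$ has a dominating element, then $\Fix(S)\neq\emptyset$.
\end{theorem}

The proof occupies Section \ref{sec:proof}. Here is the main result.

\begin{theorem}\label{thm:main}
Let a left reversible semigroup $S$ act by endomorphisms on an involutive system $\E$ with a compact and normal structure. Assume one of the following:
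\begin{enumerate}[\rm(a)]
\item $\E$ is countably nested;
\item $\E$ is jointly normal;
\item $S$ is locally dominated, for instance commutative or a group.
\end{enumerate}
Then $\Fix(S)$ is nonempty and has the ball property. If $\E$ is reflexive, $\Fix(S)$ is a one-local retract.
\end{theorem}

\begin{proof}
Every countable subset of $S$ lies in a countable left reversible subsemigroup: close it under products and under a choice of solutions $u,v$ of the equations $su=tv$. Likewise, if $w$ is dominating in $S$, every countable subset lies in a countable subsemigroup in which $w$ is dominating. So in cases (a) and (b), and when $S$ has a dominating element, $S$ is an up-directed union of subsemigroups $T$ to which Theorem \ref{thm:key} applies.

For such a $T$, let $A$ be a nonempty intersection of balls centered in $\Fix(T)$. Then $TA\subseteq A$, and $T$ has a fixed point in $A$ by Lemma \ref{lem:restrict} and Theorem \ref{thm:key}. Thus $\Fix(T)$ has the ball property. By Proposition \ref{prop:directed}, so does $\Fix(S)=\bigcap_T\Fix(T)$. A second application of that proposition gives case (c).
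\end{proof}

\section{Proof of Theorem \ref{thm:key}}\label{sec:proof}

Adjoin to $S$ an identity $1$ acting as the identity map; this preserves the hypotheses. Write $s\le t$ if $t\in sS$. This quasi-order is up-directed by left reversibility. A \emph{chain} of $S$ is a set of pairwise comparable elements. It is \emph{cofinal} if it meets every set $tS$. If $Q$ is a cofinal chain, then
\begin{equation}\label{eq:cofinal}
\text{for all $a,t\in S$ there is $q\in Q$ with $aq\in tS$.}
\end{equation}
Indeed, choose $u$ with $au\in tS$, and then $q\ge u$.

\subsection{Kernels}
For nonempty $X\subseteq E$ put
\[
\tau(X)=\bigcap_{s\in S}\Cov(sSX).
\]
The sets being intersected form a down-directed family, so $\tau(X)$ is nonempty and admissible. The map $\tau$ preserves inclusion. A \emph{kernel} is a minimal nonempty admissible set $K$ with $\tau(K)\subseteq K$. By compactness and Zorn's lemma, every nonempty admissible $A$ with $\tau(A)\subseteq A$ contains a kernel. If $K$ is a kernel then $\tau(\tau(K))\subseteq\tau(K)$, and therefore $\tau(K)=K$.

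\begin{lemma}\label{lem:comparable}
Let $K$ be a kernel, let $r\in\cE$, and suppose that $C=C(SK,r)$ is nonempty. Then $sC\times tK\subseteq r$ whenever $s$ and $t$ are comparable. Moreover $\tau(C)\subseteq C$.
\end{lemma}

\begin{proof}
If $t=su$, apply $s$ to the inclusion $C\times uK\subseteq r$. Suppose that $s=tu$. We have $uC\times uSK\subseteq r$ and $K\subseteq\Cov(uSK)$, so $uC\times K\subseteq r$; now apply $t$. It follows that $tSC\subseteq C(tK,r)$, and hence $\tau(C)\subseteq C(tK,r)$, for every $t$. This means $\tau(C)\subseteq C$.
\end{proof}

\subsection{A homogeneous $S$-set}
For a sequence $(s_n)_{n\ge0}$ in $S$, put $s_{n,m}=s_ns_{n+1}\cdots s_{m-1}$ when $n<m$, and $s_{n,n}=1$. We fix a sequence such that each of the chains
\[
Q_n=\{s_{n,m}:m\ge n\}
\]
is cofinal. If $S$ has a dominating element $w$, we take $s_n=w$ for all $n$. Otherwise, list the pairs $(n,t)\in\N\times S$, each infinitely often. When the $m$th pair $(n,t)$ has $n\le m$, use left reversibility to choose $s_m$ with $s_{n,m}s_m\in tS$; when $n>m$, take $s_m=1$.

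Let $P$ be the quotient of $S\times\N$ in which $(a,n)$ and $(b,k)$ are identified if $as_{n,m}=bs_{k,m}$ for all large $m$. Denote the class of $(a,n)$ by $[a,n]$. Let $S$ act by $t[a,n]=[ta,n]$, and put $\pi_n=[1,n]$. Thus $[a,n]=as_{n,m}\pi_m$ for $m\ge n$. An \emph{automorphism} of $P$ is a bijection commuting with the action. The set $P$ takes the place of a group of fractions, which $S$ need not have.

\begin{lemma}\label{lem:P}
\begin{enumerate}[\rm(i)]
\item $tP=P$ for each $t\in S$.
\item If $t_1\sigma_1=\dots=t_k\sigma_k$, with $t_j\in S$ and $\sigma_j\in P$, there are $m\in\N$ and $u_j\in S$ such that $\sigma_j=u_j\pi_m$ for all $j$ and $t_1u_1=\dots=t_ku_k$.
\item The automorphisms of $P$ act transitively on $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $[a,n]=as_{n,m}\pi_m$, and $as_{n,m}\in tS$ for some $m$ by \eqref{eq:cofinal}.

(ii) Write $\sigma_j=[b_j,n]$ with a common $n$, and take $u_j=b_js_{n,m}$ with $m$ large.

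(iii) Let $[a_0,n_0]\in P$, and put $k_0=0$. Since every $Q_n$ is cofinal, we can choose alternately $k_{j+1}>k_j$ and $b_j\in S$, then $n_{j+1}>n_j$ and $a_{j+1}\in S$, so that
\[
a_jb_j=s_{k_j,k_{j+1}},\qquad b_ja_{j+1}=s_{n_j,n_{j+1}}.
\]
Set $\varphi[t,k_j]=[ta_j,n_j]$ and $\psi[t,n_j]=[tb_j,k_{j+1}]$. These maps are well defined on $P$, because
\[
s_{k_j,k_{j+1}}a_{j+1}=a_js_{n_j,n_{j+1}},\qquad
s_{n_j,n_{j+1}}b_{j+1}=b_js_{k_{j+1},k_{j+2}}.
\]
They commute with the action and are mutually inverse, and $\varphi(\pi_0)=[a_0,n_0]$.
\end{proof}

\subsection{From chains to the whole semigroup}
In this subsection a \emph{family} means a family $X=(X_\pi)_{\pi\in P}$ of subsets of $E$. Inclusions, unions and intersections are taken coordinatewise, and $\underline K$ is the constant family with value $K$. Define families $\widehat X$, $\Phi(X)$ and $\lambda(X)$ by
\begin{gather*}
\widehat X_\pi=\bigcup_{t\sigma=\pi}tX_\sigma,\qquad
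\Phi(X)_\pi=\bigcap_{t\sigma=\pi}\Cov(t\widehat X_\sigma),\\
\lambda(X)_{[a,n]}=\bigcap_{k\ge n}\Cov\Big(\bigcup_{m\ge k}as_{n,m}X_{\pi_m}\Big).
\end{gather*}
In the first line, $(t,\sigma)$ ranges over the pairs in $S\times P$ with $t\sigma=\pi$. The last expression depends only on the elements $as_{n,m}$ for large $m$, hence only on the class $[a,n]$.

Both $\Phi$ and $\lambda$ preserve inclusion and produce families of admissible sets. If all $X_\pi$ are nonempty, so are all $\lambda(X)_\pi$, by compactness. Furthermore
\begin{equation}\label{eq:lambda}
\lambda(X)\subseteq\Phi(X),\qquad \Phi(\underline K)=\underline{\tau(K)}\quad(K\neq\emptyset).
\end{equation}
For the inclusion, let $t\sigma=\pi$ and $\sigma=[b,n]$. Then $\pi=[tb,n]$, and $tbs_{n,m}X_{\pi_m}\subseteq t\widehat X_\sigma$ for all $m\ge n$. The equality follows from Lemma \ref{lem:P}(i).

For a kernel $K$, let $W^K$ be the union of all families $V\subseteq\underline K$ with $V\subseteq\lambda(V)$. Then
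\begin{equation}\label{eq:W}
W^K\subseteq\lambda(W^K)\subseteq\Phi(W^K),\qquad W^K\subseteq\lambda(\underline K).
\end{equation}

\begin{lemma}\label{lem:rigid}
If $K$ is a kernel, $W^K\subseteq X\subseteq\underline K$ and $\Phi(X)=X$, then $X=\underline K$.
\end{lemma}

\begin{proof}
Call a family $M$ \emph{stable} if each $M_\pi$ is a nonempty admissible subset of $K$ and $\Phi(M)\subseteq M$. The family $\underline K$ is stable. Minimal stable families exist by compactness and Zorn's lemma.

Let $M$ be any of them. By \eqref{eq:lambda}, $\lambda(M)\subseteq M$. So $M$ contains a minimal family $V$ of nonempty admissible sets with $\lambda(V)\subseteq V$. Minimality gives $\lambda(V)=V$, whence $V\subseteq W^K\subseteq X$. Thus $X\cap M$ has nonempty coordinates, and it is stable. Consequently $M\subseteq X$. We have shown that $X$ is a stable family containing every minimal stable family.

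Let $L$ be the intersection of all stable families that contain every minimal stable family. Then $L$ is stable and $L\subseteq X$. Reindexing by an automorphism of $P$ commutes with $\Phi$. Hence it permutes the stable families and the minimal ones, and it fixes $L$. By Lemma \ref{lem:P}(iii), $L=\underline{K'}$ for a nonempty admissible set $K'\subseteq K$. By \eqref{eq:lambda}, $\tau(K')\subseteq K'$. As $K$ is a kernel, $K'=K$.
\end{proof}

If $\Sigma$ is a set of pairs $(K,r)$, with $K$ a kernel and $r\in\cE$, and if $F\subseteq S$, we consider the admissible set
\[
D_\Sigma(F)=\bigcap_{(K,r)\in\Sigma}C(FK,r).
\]

\begin{lemma}\label{lem:minimax}
Suppose that for each $n$ there is $k\ge n$ such that $D_\Sigma(\{s_{n,m}:m\ge k\})\neq\emptyset$. Then $D_\Sigma(S)\neq\emptyset$.
\end{lemma}

\begin{proof}
Write $\Sigma=\{(K_i,r_i):i\in I\}$. Call a tuple of families $(X^i)_{i\in I}$ \emph{centered} if
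\[
\bigcap_{i\in I}C(\widehat{X^i}_\pi,r_i)\neq\emptyset\qquad\text{for every }\pi\in P.
\]
We first show that a tuple $(Y^i)$ is centered as soon as there are points $c_n\in E$ with
\begin{equation}\label{eq:criterion}
Y^i_{u\pi_n}\subseteq B(uc_n,r_i)\qquad(i\in I,\ u\in S,\ n\in\N).
\end{equation}
Fix $\pi$ and finitely many pairs $(t_j,\sigma_j)$ with $t_j\sigma_j=\pi$. Take $m$ and $u_j$ from Lemma \ref{lem:P}(ii). The point $c=t_ju_jc_m$ does not depend on $j$. Applying $t_j$ to \eqref{eq:criterion} gives $t_jY^i_{\sigma_j}\subseteq B(c,r_i)$ for all $i$ and $j$. Thus the admissible sets $\bigcap_iC(tY^i_\sigma,r_i)$, for $t\sigma=\pi$, have nonempty finite intersections. Compactness shows that $(Y^i)$ is centered.

We use this criterion twice. First, take $c_n\in D_\Sigma(\{s_{n,m}:m\ge k\})$, with $k$ as in the hypothesis. The ball $B(uc_n,r_i)$ contains $us_{n,m}K_i$ for all $m\ge k$, so it contains $\lambda(\underline{K_i})_{u\pi_n}$. By \eqref{eq:W}, the tuple $(W^{K_i})$ is centered.

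Second, let $(X^i)$ be centered, and take $c_n\in\bigcap_iC(\widehat{X^i}_{\pi_n},r_i)$. The ball $B(uc_n,r_i)$ contains $u\widehat{X^i}_{\pi_n}$, so it contains $\Phi(X^i)_{u\pi_n}$. Hence $(\Phi(X^i))$ is centered.

Now consider the centered tuples such that
\[
W^{K_i}\subseteq X^i\subseteq\underline{K_i}\quad\text{and}\quad X^i\subseteq\Phi(X^i)\qquad(i\in I).
\]
The tuple $(W^{K_i})$ is one of them. The union of a nonempty nested collection of such tuples is another, by compactness and because $X\mapsto\widehat X$ commutes with unions. Let $(X^i)$ be a maximal one. The tuple $(\Phi(X^i))$ satisfies the same conditions, so $\Phi(X^i)=X^i$ for all $i$. Lemma \ref{lem:rigid} gives $X^i=\underline{K_i}$, and then $\widehat{X^i}_\pi=SK_i$ by Lemma \ref{lem:P}(i). Since the tuple is centered, $D_\Sigma(S)\neq\emptyset$.
\end{proof}

\subsection{End of the proof}
So far normality has not been used. By compactness and Zorn's lemma, there is a maximal set $\Sigma$ with $D_\Sigma(S)\neq\emptyset$. Lemma \ref{lem:comparable} gives $\tau(D_\Sigma(S))\subseteq D_\Sigma(S)$, so we may fix a kernel $K\subseteq D_\Sigma(S)$. For $r\in\cE$ and $F\subseteq S$ put
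\[
D_r(F)=D_{\Sigma\cup\{(K,r)\}}(F),\qquad H(F)=\Cov(FK).
\]
Call $r$ \emph{good} if $(K,r)\in\Sigma$, and \emph{bad} otherwise. By maximality, $D_r(S)=\emptyset$ for every bad $r$.

\begin{claim}\label{claim:chain}
Let $Q$ be a cofinal chain containing $1$.
\begin{enumerate}[\rm(i)]
\item Every good relation belongs to $\diam(H(Q))$.
\item If $r\in\rad(H(Q))$, then $D_r(Q)\neq\emptyset$.
\item If $H(Q)$ is a singleton, then $\Fix(S)\neq\emptyset$.
\end{enumerate}
\end{claim}

\begin{proof}
For $(K',r')\in\Sigma$ we have $K\subseteq C(SK',r')$. Lemma \ref{lem:comparable} therefore gives $QK\times QK'\subseteq r'$. Taking $K'=K$ and using \eqref{eq:cov}, we get (i). The same inclusions show that $H(Q)\subseteq D_\Sigma(Q)$. Hence $H(Q)\cap C(H(Q),r)\subseteq D_r(Q)$, which gives (ii).

If $H(Q)=\{p\}$, then $K=\{p\}$ and $qp=p$ for all $q\in Q$. Given $a,t\in S$, choose $q$ as in \eqref{eq:cofinal}. Then $ap=aqp\in tSK$. As $t$ is arbitrary, $ap\in\tau(K)=\{p\}$.
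\end{proof}

By Claim \ref{claim:chain}(ii) and Lemma \ref{lem:minimax}, a relation belonging to every $\rad(H(Q_n))$ is good. Thus
\[
\bigcap_n\rad(H(Q_n))\subseteq\bigcap_n\diam(H(Q_n)).
\]
If $\E$ is jointly normal, $H(Q_0)$ is therefore a singleton. If $S$ has a dominating element, the chains $Q_n$ are all equal, and normality gives the same conclusion. Claim \ref{claim:chain}(iii) settles these two cases. For the remaining case we need the following.

\begin{claim}\label{claim:finite}
If $r$ is bad and $u\in S$, there is a finite chain $F\subseteq uS$ with $D_r(F)=\emptyset$.
\end{claim}

\begin{proof}
By Lemma \ref{lem:minimax}, there is $n$ such that $D_r(\{s_{n,m}:m\ge k\})=\emptyset$ for every $k\ge n$. Choose $k$ with $s_{n,k}\in uS$ and apply compactness.
\end{proof}

Suppose that $\E$ is countably nested. Let $\mathcal G(r)$ be the set of finite chains $F$ of $S$ with $D_r(F)\neq\emptyset$. It increases with $r$, and it is a subset of a fixed countable set. Any nested collection of subsets of a countable set has a countable cofinal subcollection: take its largest member if there is one, and otherwise take, for each point of its union, one member containing that point. Consequently there is a countable set $\cE_0$ of bad relations such that each bad $r$ satisfies $\mathcal G(r)\subseteq\mathcal G(r_0)$ for some $r_0\in\cE_0$.

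Starting from $\{1\}$, choose a sequence of finite chains, each lying above its predecessor. By Claim \ref{claim:finite}, we can arrange that for each $r_0\in\cE_0$ one of them lies outside $\mathcal G(r_0)$. Since $S$ is countable and directed, we can also arrange that each set $tS$ meets one of them. Their union $Q$ is a cofinal chain, and $D_r(Q)=\emptyset$ for every bad $r$. By Claim \ref{claim:chain}(i) and (ii), $\rad(H(Q))\subseteq\diam(H(Q))$. So $H(Q)$ is a singleton, and $S$ has a fixed point. This proves Theorem \ref{thm:key}. \qed

\begin{remark}\label{rem:baire}
Let $\operatorname{cov}(\mathcal M)$ be the least number of meager sets covering the real line. Condition (a) of Theorem \ref{thm:main} may be replaced by $|\cE|<\operatorname{cov}(\mathcal M)$. Indeed, for countable $S$, associate with a point $(t_n)$ of the product space $S^{\N}$ the chain $Q=\{1,t_0,t_0t_1,\dots\}$. For bad $r$, the condition $D_r(Q)=\emptyset$ is open by compactness and dense by Claim \ref{claim:finite}. Each condition $Q\cap tS\neq\emptyset$ is also open and dense. Fewer than $\operatorname{cov}(\mathcal M)$ such conditions can be met simultaneously, and the proof ends as before. Martin's axiom implies $\operatorname{cov}(\mathcal M)=2^{\aleph_0}$.
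\end{remark}

\section{Illustrations}

\subsection{The case of ordinary metric spaces}
A nonempty bounded metric space $(E,d)$ defines a reflexive involutive system with the nested relations $\delta_v=\{(x,y):d(x,y)\le v\}$, $v\ge0$. Its balls are the closed balls and its endomorphisms are the nonexpansive maps. The space has a normal structure in Penot's sense if every admissible set $A$ with more than one point contains a point $c$ with
\[
\sup_{x\in A}d(c,x)<\sup_{x,y\in A}d(x,y).
\]
The system then has a normal structure too, and Theorem \ref{thm:main}(a) gives the following.

\begin{theorem}\label{thm:metric}
If a left reversible semigroup acts by nonexpansive maps on a bounded metric space with a compact and normal structure, its common fixed points form a nonempty one-local retract.
\end{theorem}

A weak$^*$ compact convex subset $E$ of a dual Banach space has \emph{weak$^*$ normal structure} if every weak$^*$ compact convex $A\subseteq E$ with more than one point contains a point $c$ as above. Admissible subsets of $E$ are weak$^*$ compact and convex, so Theorem \ref{thm:metric} applies.

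\begin{corollary}\label{cor:dual}
A left reversible semigroup of nonexpansive self-maps of a nonempty weak$^*$ compact convex set with weak$^*$ normal structure has a common fixed point.
\end{corollary}

Neither separability of the set nor weak$^*$ continuity of the maps is assumed.

\subsection{Hyperconvexity, ordered sets and graphs}
We use the generalized metric spaces of \cite[Section 5]{KP}. Let $(V,\oplus,0)$ be an ordered monoid that is a complete lattice with least element $0$. Let $v\mapsto\bar v$ be an order-preserving involution reversing $\oplus$. A \emph{$V$-metric} is a map $d:E\times E\to V$ that vanishes exactly on the diagonal and satisfies $d(y,x)=\overline{d(x,y)}$ and $d(x,y)\le d(x,z)\oplus d(z,y)$. The relations $\delta_v$, $v\in V$, again form a reflexive involutive system.

The space is \emph{hyperconvex} if balls $B(x_i,\delta_{v_i})$ have a common point whenever $d(x_i,x_j)\le v_i\oplus\bar v_j$ for all $i,j$. It is \emph{bounded} if, whenever $0\neq v\le\bigvee_{x,y}d(x,y)$, there is $u\in V$ with $v\not\le u$ and $v\le u\oplus\bar u$.

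\begin{theorem}\label{thm:hyper}
For arbitrary $V$, if a left reversible semigroup acts by nonexpansive maps on a bounded hyperconvex $V$-metric space, its common fixed points form a nonempty one-local retract.
\end{theorem}

\begin{proof}
Two balls that meet satisfy the inequality in the definition of hyperconvexity. Hence the structure is compact. We check joint normality, which implies normality, and then Theorem \ref{thm:main}(b) applies.

Let $A_n$ be nonempty admissible sets, not all singletons, and put $v=\bigvee_n\bigvee_{x,y\in A_n}d(x,y)$. Choose $u$ with $v\not\le u$ and $v\le u\oplus\bar u$. For fixed $n$, hyperconvexity applies to the balls defining $A_n$ together with the balls $B(x,\delta_u)$, $x\in A_n$. A common point of these balls shows that $\delta_{\bar u}\in\rad(A_n)$. If $\delta_{\bar u}$ belonged to every $\diam(A_n)$, so would its inverse $\delta_u$, and we would have $v\le u$.
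\end{proof}

It is shown in \cite[Section 5]{KP} that a retract of a product of reflexive oriented zigzags of bounded length is bounded and hyperconvex for the zigzag distance, and that its graph endomorphisms are nonexpansive. Among these graphs are the ordered sets that are retracts of products of fences of bounded length.

\begin{corollary}
On each of these graphs and ordered sets, every left reversible semigroup of endomorphisms has a common fixed point.
\end{corollary}

\subsection{Necessity of left reversibility}

\begin{theorem}\label{thm:char}
For a semigroup $S$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $S$ is left reversible.
\item Every action of $S$ on a countably nested system with a compact and normal structure has a fixed point.
\item Every nonexpansive action of $S$ on a bounded metric space with a compact and normal structure has a fixed point.
\item Every nonexpansive action of $S$ on a bounded hyperconvex generalized metric space has a fixed point.
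\end{enumerate}
\end{theorem}

\begin{proof}
We have proved that (i) implies the other conditions. Conversely, let $E$ be the set of functions $\varphi$ from the power set of $S$ to $[0,1]$ with $\varphi(\emptyset)=0$ and $\varphi(S)=1$. With the supremum distance it is a cube. It is therefore bounded and hyperconvex, and has a compact and normal structure. The formula $(s\varphi)(A)=\varphi(\{t:st\in A\})$ defines a nonexpansive action. Each of (ii)--(iv) provides a fixed point $\varphi$. If $aS\cap bS=\emptyset$, then
\[
1=(a\varphi)(aS)=\varphi(aS)=(b\varphi)(aS)=0,
\]
which is absurd.
\end{proof}

\subsection{A counterexample with continuum many relations}

\begin{theorem}\label{thm:example}
There is a reflexive involutive system with a compact and normal structure and $2^{\aleph_0}$ relations on which a countable left reversible semigroup acts without a common fixed point.
\end{theorem}

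\begin{proof}
\emph{The action.} Let $\mathbb T=\mathbb R/\mathbb Z$, and fix an irrational $\alpha$. Let $\Lambda$ be the set of sequences $q=(q(l))_{l\ge1}$ in $\mathbb T$. Let $\overline{\N}=\N\cup\{\infty\}$ carry its compact order topology. Put
\[
Y=\{o\}\cup(\{1,2,\dots\}\times\mathbb T),\qquad Z=\overline{\N}^{\Lambda},\qquad E=Y\times Z.
\]
The \emph{height} of $o$ is $0$, that of $(l,\theta)$ is $l$, and that of $(y,z)\in E$ is the height of $y$. The set $E_N$ of points of height at most $N$ is a compact Hausdorff space in the product topology. The \emph{fiber} of $(y,z)$ is $\{y\}\times Z$.

For $m\ge1$, let $z+m$ be obtained by adding $m$ to every coordinate of $z$, and define
\[
f_m(y,z)=
\begin{cases}
((m,0),\,z+m)&\text{if $y$ has height at most $m$,}\\
((l,\theta+m\alpha),\,z+m)&\text{if $y=(l,\theta)$ with $l>m$.}
\end{cases}
\]
Let $S$ be the semigroup generated by these maps. Suppose that $s,t$ are products of generators with indices less than $N$. They act by commuting translations on the points of height at least $N$, and these points include the range of $f_N$. So $stf_N=tsf_N$, and $S$ is left reversible. A fixed point of $f_m$ has height $m$, so $\Fix(S)=\emptyset$.

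\smallskip
\emph{The relations.} For $q\in\Lambda$, put $\nu_q(y)=n$ if $y=(l,q(l)+n\alpha)$ with $n\in\N$, and $\nu_q(y)=\infty$ if $y$ is not of this form. This is well defined since $\alpha$ is irrational. For points $x=(y,z)$ and $x'=(y',z')$ of heights $h$ and $h'$, for $N\ge1$ and for $q\in\Lambda$, define:
\begin{itemize}
\item $(x,x')\in R$ if $y=y'$ or $h\neq h'$;
\item $(x,x')\in U_N$ if $y=y'$, or if $h<N$ and $h'\le N$;
\item $(x,x')\in V_{N,q}$ if $z_q\ge z'_q$ and, in addition, $y=y'$ or $h,h'\le N$;
\item $(x,x')\in W_q$ if $y=y'$, or if $h\le z_q<\infty$ and one of the following holds:
\[
(1)\ \ z'_q=z_q\text{ and }h'\le z_q;\qquad\qquad (2)\ \ \nu_q(y')=z_q\text{ and }h<h'.
\]
\end{itemize}
Let $\cE$ consist of these reflexive relations and their inverses.

Each $f_m$ preserves them. Indeed, it preserves the condition $y=y'$ and all inequalities between $z_q$ and $z'_q$. It replaces a height $h$ by $\max(h,m)\le h+m$, and it sends $E_m$ into a single fiber. This deals with $R$, $U_N$, $V_{N,q}$, alternative (1), and alternative (2) when $h'\le m$. In alternative (2) with $h'>m$, both $\nu_q(y')$ and $z_q$ increase by $m$, and $\max(h,m)<h'$.

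\smallskip
\emph{The balls.} The balls centered at $x=(y,z)$, of height $h$, are as follows.
\begin{itemize}
\item For $R=R^{-1}$: the fiber of $x$ together with all points of height different from $h$. This ball contains $E_0$.
\item For $U_N$ and $U_N^{-1}$: the fiber of $x$, possibly together with $E_N$ or $E_{N-1}$.
\item For $V_{N,q}$ and $V_{N,q}^{-1}$: the part of $E_N$, or of the fiber of $x$, defined by $z'_q\le z_q$ or by $z'_q\ge z_q$.
\item For $W_q^{-1}$: the fiber of $x$ together with at most two sets $\{x'\in E_k:z'_q=n\}$, where $k,n\in\N$. Here $n$ is $z_q$ or $\nu_q(y)$.
\item For $W_q$: the fiber of $x$ together with, when $h\le n:=z_q<\infty$, the sets
\[
G=\{x'\in E_n:z'_q=n\}\quad\text{and}\quad G'=\{x':\nu_q(y')=n,\ h'>h\}.
\]
\end{itemize}
In every case the ball meets each $E_k$ in a compact set. Also, the ball is the union of a set stable under $(y',z')\mapsto(o,z')$ and a set meeting at most one fiber of each height. Hence balls, and therefore all admissible sets $A$, have the following property:
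\begin{equation}\label{eq:star}
\begin{gathered}
\text{if $(y,z),(y',z)\in A$, where $y\neq y'$ have equal heights,}\\
\text{then $(o,z)\in A$.}
\end{gathered}
\end{equation}

\smallskip
\emph{Compactness.} We attach a point $\ell(\mathcal U)$ to each ultrafilter $\mathcal U$ on $E$. If $\mathcal U$ contains some $E_N$, let $\ell(\mathcal U)$ be its limit in $E_N$. Otherwise let $\ell(\mathcal U)=(o,\zeta)$, where $\zeta_q$ is the limit of $(y,z)\mapsto\nu_q(y)$ along $\mathcal U$.

Every ball belonging to $\mathcal U$ contains $\ell(\mathcal U)$. This is clear in the first case. In the second, the ball has unbounded height, so it is a ball for $R$ or for some $W_q$. A ball for $R$ contains $E_0$. For a ball for $W_q$ we must have $G'\in\mathcal U$, so $\zeta_q=n$ and $\ell(\mathcal U)\in G$.

A family of balls with nonempty finite intersections extends to an ultrafilter, so the structure is compact. We have also shown that an admissible set contains $\ell(\mathcal U)$ whenever it belongs to $\mathcal U$.

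\smallskip
\emph{Normality.} Let $A$ be admissible with at least two points. We find a relation in $\rad(A)\setminus\diam(A)$.

Suppose first that the height is unbounded on $A$. Take an ultrafilter $\mathcal U$ containing $A$ and no $E_N$, and put $c=\ell(\mathcal U)=(o,\zeta)\in A$. Since $B(c,R)=E$, the relation $R$ will do unless $A\times A\subseteq R$. In that case $A$ meets at most one fiber of each height. So there is $q\in\Lambda$ with $\nu_q(y)=0$ for all $(y,z)\in A\setminus E_0$. Then $\zeta_q=0$ and $A\subseteq B(c,W_q)$. But $B(c,W_q^{-1})$ has bounded height, so $W_q\notin\diam(A)$.

Suppose now that the height has a maximum $N$ on $A$. Then $A$ is compact. If the height is not constant on $A$, a point of height less than $N$ shows that $U_N\in\rad(A)\setminus\diam(A)$. If some coordinate $z_q$ is not constant on $A$, a point maximizing it shows that $V_{N+1,q}\in\rad(A)\setminus\diam(A)$. In the remaining case $A$ contains distinct points $(y,z)$ and $(y',z)$ of height $N\ge1$. By \eqref{eq:star} it contains $(o,z)$, contradicting the constancy of the height.
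\end{proof}

Thus the semigroups that have a fixed point on \emph{every} system with a compact and normal structure include the locally dominated ones and form a proper subclass of the left reversible ones. We have not determined this class.

\begin{problems}
(a) Does this class contain every finitely generated left reversible semigroup?

(b) Do Theorem \ref{thm:metric} and Corollary \ref{cor:dual} hold for separately continuous actions of semitopological semigroups in which only the closed right ideals are required to intersect?
\end{problems}

\subsection{Bibliographical comments}
The relational framework is that of \cite{KP}. Combining minimality with Chebyshev centers goes back to Brodski\u{\i} and Milman \cite{BM} and to Kirk \cite{kirk}. The use of the tails $sSX$ is familiar from Lim's work \cite{lim}. The sequence $(s_n)$ of Section 4 is, up to reversal of arrows, a Fra\"{\i}ss\'e sequence in a category with one object, and Lemma \ref{lem:P}(iii) is the back-and-forth argument for such sequences; see Kubi\'s \cite{kubis}. The converse in Theorem \ref{thm:char} adapts the standard proof that left amenable semigroups are left reversible. For ordinary hyperconvex metric spaces, the existence statement of Theorem \ref{thm:hyper} is not new; see \cite{HH}.

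\end{document}
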